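# Reaching 1 − 1/e under Adversarial Injections with Linear Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-pass monotone submodular maximization under a cardinality constraint $k$ in the adversarial-injections model. The best previous ratio was $2-\sqrt2\approx0.586$, with memory exponential in $k$. For all $k$ above an absolute constant and every $\varepsilon>0$, we achieve ratio $1-1/e-\varepsilon$ in polynomial time while storing $O_\varepsilon(k)$ elements. The constant $1-1/e$ is optimal even without injections. For every $k$, we achieve ratio $0.603$ in polynomial time while storing $O(k)$ elements.

## 1. Introduction

Let $f:2^E\to\mathbb R_{\ge0}$ be monotone and submodular. Without loss of generality $f(\emptyset)=0$. Write $f(e\mid S)=f(S+e)-f(S)$ and $n=|E|$.

In the *adversarial-injections model* of Garg, Kale, Rohwedder and Svensson [1], an adversary splits $E$ into good elements and noise and fixes an order. The good elements are then permuted uniformly at random among their positions. The algorithm reads the stream once and is not told which elements are good. It may query $f$ on the elements it stores, and it outputs at most $k$ of them.

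The algorithm has *ratio* $\rho$ if its expected value is at least $\rho\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the best value of at most $k$ good elements. As in [1], memory is the number of stored elements.

### Previous results

- In adversarial order, the optimal ratio is $1/2$ [3, 4].
- In uniformly random order, ratio $1-1/e-\varepsilon$ is achievable for large $k$ with $O_\varepsilon(k)$ elements [5, 6]. Ratio $1-1/e+\varepsilon$ requires $\Omega(n)$ elements [6, Theorem 4.4]. This lower bound also applies under injections, since the noise may be empty.
- Under adversarial injections, Garg et al. [1] obtained ratio $0.55$ with a tree algorithm storing $(O(k))^k$ elements. Woodruff et al. [2, §7.4, written by Svensson] improved its analysis to $2-\sqrt2$.

Two questions from [1] remained open. Can ratio $1-1/e$ be achieved with memory independent of $n$? Can an algorithm storing $\mathrm{poly}(k)$ elements beat $1/2$ significantly, or even reach $1-1/e$? With polynomial memory, the known ratio was $1/2+8\cdot10^{-14}$, from an adaptation of [7] noted in [1].

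### New results

All our algorithms are deterministic and make one pass. They know neither $n$ nor $\mathrm{OPT}$.

**Theorem 1.** Let $0<\varepsilon\le1$ and $k\ge30000/\varepsilon^4$. There is an algorithm with ratio $1-1/e-\varepsilon$ that stores $O(k/\varepsilon^2)$ elements. Its auxiliary space and its time per element are $\mathrm{poly}(k)$.

**Theorem 2.** There is an absolute constant $C$ with the following property. For every $k\ge1$ and $0<\delta<1$, an algorithm storing $(2k/\delta)^{O(k)}$ elements has ratio
$$(1-\delta)\max\Big\{\,1-2^{-4/3},\ \ 1-(1-1/k)^k-Ck^{-7/6}\Big\}.$$
Here $1-2^{-4/3}=0.6031\ldots$

**Corollary 3.** There is an absolute constant $k_0$ such that the following hold.

1. For every $k\ge1$, ratio $0.603$ is achievable in polynomial time with $O(k)$ elements.
2. For every $k\ge k_0$ and fixed $\varepsilon>0$, ratio $1-1/e-\varepsilon$ is achievable in polynomial time with $O_\varepsilon(k)$ elements.
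3. For every $k\ge k_0$, ratio $1-1/e$ is achievable with memory independent of $n$.

The constant $k_0$ is large and we have not optimized it. We do not prove ratio $1-1/e$ for $k<k_0$.

**Tightness.** The term $1-(1-1/k)^k$ in Theorem 2 is optimal, by the following argument from [8, 6]. Let the elements be events of probability $1/k$, all good, and let $f(S)$ be the probability of their union. A random $k$-set $O$ partitions the probability space, and the other events are independent of each other and of this partition. Then $f(O)=1$, while $f(S)=g(S):=1-(1-1/k)^{|S|}$ whenever $|S\cap O|\le1$.

Run on $g$, an algorithm with memory $s$ holds at most $ns$ different pairs together during the stream. With probability at least $1-k^2s/n$, none of these pairs lies in $O$, and the run on $f$ is the same. So its ratio is at most $1-(1-1/k)^k+k^2s/n$.

### Ideas and credit

The random-order analyses [5, 6] assign elements to time windows independently. Conditioned on the algorithm's history, each unstored optimal element then retains its chance of appearing in the next window. Under injections this statement is false, and the algorithm cannot even locate the windows. Our main new tool is an exchange identity (Lemma 4), which shows that the statement is nearly true on average.

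For Theorem 1 we use a ladder of partial solutions, a pool of reused elements, and averaging over levels, all following [6]. The pool originates in [5]. We replace the time windows by a rule that needs no clock.

For Theorem 2 we use a variant of the tree of [1] and its two kinds of analysis steps. Section 6 uses a state-dependent threshold, as [2] does. Guessing $\mathrm{OPT}$ follows [3, 9].

## 2. Preliminaries

**Slots.** Assume $\mathrm{OPT}>0$. Fix an optimal set $O$ of good elements, and let $\kappa=|O|\le k$. Condition on the positions of all elements outside $O$, and call all these elements *noise* from now on. The remaining $\kappa$ positions are the *slots*. They hold a uniformly random permutation $\pi_1,\dots,\pi_\kappa$ of $O$. Define
$$\mathcal F_i=\sigma(\pi_1,\dots,\pi_i),\qquad U_i=\{\pi_i,\dots,\pi_\kappa\},\qquad m_i=\kappa-i+1,\qquad z=\pi_\kappa .$$

**Guessing OPT.** Each algorithm runs one copy of a basic procedure for every $v\in\{2^j:j\in\mathbb Z\}$. That copy uses the monotone submodular function $\min(f,v)$.

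We record the best feasible set found so far, among all singletons and all solutions built by the copies. This set is the final output. Let $\Lambda$ be its value, and delete every copy with $v<\Lambda$. Copies with $v$ much larger than $\Lambda$ will still be in their initial state, so they need not be stored.

Consider the copy with $\mathrm{OPT}\le v<2\,\mathrm{OPT}$. If it is deleted, the output has value above $v$, which exceeds any truncated value this copy could reach. Hence it suffices to analyse this copy as if it were never deleted. Within a copy we write $f$ for $\min(f,v)$. For the analysed copy, $f(O)=\mathrm{OPT}$ still holds.

## 3. An exchange identity

A *filter* is a deterministic process that builds a history $H_0,H_1,\dots$, starting from the empty history. Before slot $j$ it chooses a set $R_j\subseteq O$ as a function of $H_{j-1}$.

- If $\pi_j\in R_j$, the element is *rejected*, and the symbol $\bot$ is appended to the history.
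- Otherwise the element is *kept*, and $\pi_j$ itself is appended.

Let
$$I_j=\mathbf 1[\pi_j\in R_j],\qquad q_j=\frac{|R_j\cap U_j|}{m_j},\qquad p_j=1-q_j .$$
Thus $p_j$ is the probability of keeping $\pi_j$, given $\mathcal F_{j-1}$. For $j<i\le\kappa$ define
$$\Delta_{ji}=I_j\Big(1-\frac{|R_j\cap U_i|}{m_iq_j}\Big),\qquad Y_j=\frac{I_j\,\mathbf 1[z\in R_j]}{q_j},\qquad \bar Y_j=\mathbb E[Y_j\mid\mathcal F_{j-1},z].$$
Both $\Delta_{ji}$ and $Y_j$ are taken to be $0$ when $I_j=0$.

We use the following **exchange fact**. Let $j<i\le l$. On the event $\{\pi_j,\pi_l\in R_j\}$, exchanging $\pi_j$ and $\pi_l$ is a measure-preserving involution. It changes neither $H_{i-1}$ nor $q_j$, because slot $j$ still records $\bot$ and the set $U_j$ is unchanged.

**Lemma 4.** For every filter and all $j<i\le\kappa$:

(a) If the function $\varphi:O\to\mathbb R$ is determined by $H_{i-1}$, then
$$\mathbb E[(I_j-\Delta_{ji})\varphi(\pi_j)]=\mathbb E[Y_j\varphi(z)].$$

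(b) For fixed $j$, the sequence $(\Delta_{ji})_{i>j}$ is a martingale with respect to $(\mathcal F_{i-1})_{i>j}$. Moreover $\mathbb E[\Delta_{ji}^2\mid\mathcal F_{j-1}]\le4p_j/m_i$.

(c) We have $\bar Y_j\le1$ and $\mathbb E[(Y_j-\bar Y_j)^2\mid\mathcal F_{j-1}]\le\min(1,2p_j)$. The variables $Y_j-\bar Y_j$ are martingale differences for the filtration $\sigma(\mathcal F_j,z)$.

*Proof.* (a) For each $l\ge i$,
$$\mathbb E\Big[\frac{I_j\mathbf 1[\pi_l\in R_j]}{q_j}\varphi(\pi_j)\Big]=\mathbb E\Big[\frac{I_j\mathbf 1[\pi_l\in R_j]}{q_j}\varphi(\pi_l)\Big]=\mathbb E[Y_j\varphi(z)].$$
The first equality is the exchange fact. The second holds because $\pi_l$ and $z$ have the same law given $\mathcal F_{i-1}$. Now average over $l=i,\dots,\kappa$.

(b) The martingale property follows from $|R_j\cap U_i|/m_i=\Pr[z\in R_j\mid\mathcal F_{i-1}]$.

Condition on $\mathcal F_{j-1}$, and write $N=m_j\ge2$, $q=q_j$ and $p=p_j$. If $q=0$, then $\Delta_{ji}=Y_j=0$. So assume $q\ge1/N$. After one element of $R_j$ is removed from $U_j$, the fraction of the rest that lies in $R_j$ is
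$$q'=q-\frac p{N-1}.$$
Note that $q'\le q$ and $1-q'\le2p$.

Given $I_j=1$, the variable $|R_j\cap U_i|/m_i$ is a hypergeometric proportion. Its mean is $q'$, and its variance is at most $q'(1-q')/m_i\le2pq/m_i$. Using $m_i\le N-1$, we get
$$\mathbb E\Delta_{ji}^2\le\frac1q\Big(\frac{2pq}{m_i}+\frac{p^2}{(N-1)^2}\Big)\le\frac{2p}{m_i}+\frac{pN}{(N-1)^2}\le\frac{4p}{m_i}.$$

(c) Keep the same conditioning. The event $z\in R_j$ has probability $q$. Given any such $z$, the variable $qY_j$ is Bernoulli with mean $q'$. Hence $\bar Y_j=\mathbf 1[z\in R_j]\,q'/q\le1$. The second moment of $Y_j-\bar Y_j$ is $q'(1-q')/q\le1-q'\le\min(1,2p)$. The last claim holds by the definition of $\bar Y_j$. ∎

**Lemma 5.** Let $\varphi:O\to[0,1]$ be determined by $H_{i-1}$ and vanish on the elements kept before slot $i$. Then
$$\mathbb E\Big[\frac1\kappa\sum_{o\in O}\varphi(o)-\varphi(\pi_i)\Big]\le\frac3{\sqrt{m_i}}.$$

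*Proof.* For $j\ge i$ we have $\mathbb E\varphi(\pi_j)=\mathbb E\varphi(z)$. For $j<i$ we have $\varphi(\pi_j)=I_j\varphi(\pi_j)$. Lemma 4 therefore gives
$$\begin{aligned}
\sum_{j<i}\mathbb E\varphi(\pi_j)&\le\mathbb E\Big[\varphi(z)\sum_{j<i}Y_j\Big]+\sum_{j<i}\mathbb E|\Delta_{ji}|\\
&\le(i-1)\,\mathbb E\varphi(z)+\mathbb E\Big|\sum_{j<i}(Y_j-\bar Y_j)\Big|+\frac{2\kappa}{\sqrt{m_i}}.
\end{aligned}$$
By Lemma 4(c), the middle term is at most $\sqrt\kappa\le\kappa/\sqrt{m_i}$. Add the terms $j\ge i$ and divide by $\kappa$. ∎

## 4. Linear memory: proof of Theorem 1

### The algorithm

Set
$$b=\lfloor\varepsilon k/6\rfloor,\qquad\beta=b/k\in[\varepsilon/7,\varepsilon/6],\qquad L=k-b,\qquad h=v/b,\qquad\theta=\beta^2v.$$
The copy for $v$ maintains a pool $P$, a base $B\subseteq P$, and sets $S_0,\dots,S_L\subseteq P$ with $|S_\ell|\le\ell$. All are initially empty. Define
$$V_\ell=f(B\cup S_\ell),\qquad x_\ell(e)=\big(f(B\cup S_{\ell-1}+e)-V_\ell\big)^+\quad(\ell\ge1).$$

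An arriving element $e$ is rejected, with no change of state, if
$$f(e\mid B)\le h\quad\text{and}\quad\sum_{\ell=1}^Lx_\ell(e)\le\theta.$$
Otherwise it is kept, and we do the following.

1. Add $e$ to $P$. Simultaneously for all $\ell$ with $x_\ell(e)>0$, replace $S_\ell$ by the old $S_{\ell-1}+e$.
2. If $f(e\mid B)>h$, add $e$ to $B$.
3. For $\ell=1,\dots,L$ in this order, replace $S_\ell$ by a set maximizing $f(B\cup\cdot)$ among $S_\ell$ and the sets $S_{\ell-1}+e'$ with $e'\in P$. Break ties by a fixed rule.

The solution is $B\cup S_L$. It is feasible: each addition to $B$ raises $f(B)\le v$ by more than $v/b$, so $|B|\le b$.

The following properties hold between arrivals.

- **(P1)** No $V_\ell$ ever decreases, and keeping $e$ raises $V_\ell$ by at least $x_\ell(e)$.
- **(P2)** We have $V_\ell\ge V_{\ell-1}$, and $x_\ell(e)=0$ for all $e\in P$. This is ensured by step 3.
- **(P3)** Every element $e$ that has already arrived satisfies $x_\ell(e)\le f(e\mid B)\le h$. This follows from (P2), submodularity and step 2.

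### Resources

Each kept element raises $f(B)$ by more than $h$, or raises $\sum_{\ell=1}^LV_\ell$ by more than $\theta$. Since every $V_\ell\le\Lambda$,
$$|P|\le\frac\Lambda h+\frac{k\Lambda}\theta\le\frac{2k}{\beta^2}\cdot\frac\Lambda v.$$
Summing over the powers of two $v\ge\Lambda$ gives at most $4k/\beta^2=O(k/\varepsilon^2)$ elements. The recorded set adds at most $k$.

A copy with $v\ge k\Lambda/\beta^2$ has rejected everything, so only $O(\log(k/\varepsilon))$ copies are stored. The auxiliary space and the time per element are therefore polynomial in $k$.

### The ratio

The noise is fixed, and a rejection does not change the state. So the analysed copy acts on the slots as a filter, and its state just before slot $i$ is determined by $H_{i-1}$.

Let $N=\min(\kappa,k-2b)$. For $1\le i\le N$, let $\Phi_i$ be the average of $V_i,\dots,V_{i+b-1}$ just after slot $i$. Put $\Phi_0=0$. The final solution has value at least $\Phi_N$.

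Fix $i\le N$ and consider the state just before slot $i$. By monotonicity and submodularity, for each $\ell\ge1$,
$$\mathrm{OPT}-V_{\ell-1}\le\sum_{o\in O}f(o\mid B\cup S_{\ell-1})\le\kappa(V_\ell-V_{\ell-1})+\sum_{o\in O}x_\ell(o).$$
Let $a$, $a'$ and $\bar x(\cdot)$ be the averages of $V_{\ell-1}$, $V_\ell$ and $x_\ell(\cdot)$ over $\ell=i,\dots,i+b-1$. Averaging the inequality gives
$$a'\ge\Big(1-\frac1\kappa\Big)a+\frac{\mathrm{OPT}}\kappa-\frac1\kappa\sum_o\bar x(o).$$
By (P1), $a\ge\Phi_{i-1}$. Also $\Phi_i\ge a'+\bar x(\pi_i)-\theta/b$. This follows from (P1) if $\pi_i$ is kept, and from the rejection rule otherwise. Therefore
$$\mathrm{OPT}-\Phi_i\le\Big(1-\frac1\kappa\Big)(\mathrm{OPT}-\Phi_{i-1})+\frac\theta b+\Big[\frac1\kappa\sum_o\bar x(o)-\bar x(\pi_i)\Big].\tag{1}$$

To bound the expectation of the bracket, write $\bar x=\min(\bar x,h)+(\bar x-h)^+$.

- By (P2) and Lemma 5, the first part contributes at most $3h/\sqrt{m_i}$.
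- By (P3), the second part vanishes outside $U_i$. Given $\mathcal F_{i-1}$, the element $\pi_i$ is uniform in $U_i$, and $|U_i|\le\kappa$. So this part contributes at most $0$.

Now iterate (1). Using $N/\kappa\ge1-2\beta$, $\sum_im_i^{-1/2}\le2\sqrt k$, $v<2\,\mathrm{OPT}$ and $\beta\le1/6$, we obtain
$$\mathbb E[\mathrm{OPT}-\Phi_N]\le e^{-1+2\beta}\,\mathrm{OPT}+\beta v+\frac{6v}{\beta\sqrt k}\le\Big(\frac1e+3\beta+\frac{12}{\beta\sqrt k}\Big)\mathrm{OPT}.$$
Finally, $3\beta\le\varepsilon/2$ and $12/(\beta\sqrt k)\le84/(\varepsilon\sqrt k)\le\varepsilon/2$. This proves Theorem 1. ∎

## 5. The tree algorithm and a path through it

### The algorithm

Let $\eta=\delta v/(4k)$, and define the rounded marginal
$$w(e\mid S)=\eta\lfloor f(e\mid S)/\eta\rfloor.$$
The copy for $v$ maintains a rooted tree. Each non-root node stores an element, and a node represents the set $S$ of elements on its path from the root.

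When $e$ arrives, consider every existing node $S$ of depth less than $k$. Add $e$ as a child with label $w(e\mid S)$ if this label is positive and fewer than $k$ children of the node already have it. The tree of [1] allows one child per label. Allowing $k$ ensures that elements of $O$ never block the path we analyse.

The copy also maintains a set $B$, adding $e$ whenever $f(e\mid B)>v/k$. Then $|B|\le k$. This set is needed only when $\kappa$ is much smaller than $k$. The solution is the best of $B$ and all the nodes.

Each node has at most $4k^2/\delta$ children, and copies with $v>4k\Lambda/\delta$ are empty. So the memory, and the time per element, are $(2k/\delta)^{O(k)}$.

### The path

For the analysis we define nodes $Q_0,\dots,Q_\kappa$, starting at the root. At step $i$, let
$$w_i(\cdot)=w(\cdot\mid Q_{i-1}).$$
Consider the noise arriving after the creation of $Q_{i-1}$ and before slot $i$. Let $\tau_i$ be the largest value of $w_i$ on this noise, or $0$ if there is none. If $\tau_i>0$, let $\nu_i$ be the first such noise element attaining it.

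Each step is declared *blind* or *open*, as a function of $H_{i-1}$.

- A blind step has $R_i=O$.
- An open step has $R_i=\{o\in O:w_i(o)\le\tau_i\}$.

If $\pi_i\notin R_i$, move to the child $\pi_i$ and set $g_i=w_i(\pi_i)$. Otherwise set $g_i=\tau_i$ and move to the child $\nu_i$, staying in place if $\tau_i=0$.

In both cases the required child exists. Any earlier child of $Q_{i-1}$ with the same label must be one of $\pi_1,\dots,\pi_{i-1}$, and there are fewer than $k$ of these.

By induction, $Q_{i-1}$, $w_i$ and $\tau_i$ are determined by $H_{i-1}$. So the path defines a filter. From now on, "kept" refers to this filter.

The values $w_i(o)$ are nonincreasing in $i$, and they vanish once $o$ is kept. Hence
$$w_i(\pi_j)\le I_j\tau_j\qquad\text{for every open step }j<i.\tag{2}$$
In an open step, $g_i=\max(\tau_i,w_i(\pi_i))$. Also $f(Q_\kappa)\ge\sum_ig_i$.

We have $\mathrm{OPT}\le f(Q_{i-1})+\sum_of(o\mid Q_{i-1})$. Rounding all the marginals on the right loses at most $2k\eta\le\delta\,\mathrm{OPT}$. Rescale all values so that $(1-\delta)\mathrm{OPT}=1$. Then, for every $i$,
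$$1\le\sum_{j<i}g_j+\sum_{o\in O}w_i(o).\tag{3}$$
The next two sections bound $\mathbb E\sum_ig_i$ for two different choices of step types.

## 6. A bound for every k

**Proposition 6.** The step types can be chosen so that $\mathbb E\sum_ig_i\ge1-2^{-4/3}$.

In this section the type of each step does not depend on $\pi$.

**Lemma 7.** Let $j<i$. If step $j$ is blind, then $\mathbb Ew_i(\pi_j)=\mathbb Ew_i(\pi_i)$. If it is open, then
$$\mathbb Ew_i(\pi_j)\le\tfrac12\mathbb Ew_i(\pi_i)+\tfrac12\mathbb E\tau_j.$$

*Proof.* The blind case is the exchange fact. In the open case, let $I=I_j$ and $J=\mathbf 1[\pi_i\in R_j]$. By (2),
$$2w_i(\pi_j)\le IJ\,w_i(\pi_j)+\tau_j\big(IJ+2I(1-J)\big).$$
By the exchange fact, the first term has expectation $\mathbb E[IJ\,w_i(\pi_i)]\le\mathbb Ew_i(\pi_i)$.

Given $\mathcal F_{j-1}$, the value $\tau_j$ is fixed and $I,J$ are exchangeable. So the second term has expectation
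$$\mathbb E\big[\tau_j\big(IJ+I(1-J)+J(1-I)\big)\big]\le\mathbb E\tau_j.\qquad∎$$

Define a decreasing bijection $u:[0,1]\to[2^{-4/3},1]$ by
$$x=1+\frac1{3u}-\frac43\sqrt u.$$
Put
$$\alpha=1-u,\qquad t=-\frac{u'}u=\frac{3u}{1+2u^{3/2}}.$$
Since $u^{3/2}\in[1/4,1]$, we have
$$\frac{dt}{du}=\frac{3(1-u^{3/2})}{(1+2u^{3/2})^2}\in[0,1].$$
Thus $t$ is decreasing in $x$, with $1/2\le t\le1$ and $|t'|\le1$. Since $\alpha'=ut$, the function $\alpha$ is increasing and concave. Direct substitution gives
$$u-(1-u)\,t/2=ut\,(1-x/2).\tag{4}$$

**Lemma 8.** Let $1\le m\le N$, and set
$$x=\frac mN,\qquad x_1=\frac{m-1}N,\qquad x_2=\frac{m-1}{N-1/2}.$$
For all $X\in\mathbb R$ and $T\ge0$, at least one of the following holds:

(i) $T+\alpha(x_1)(X-T)\ge\alpha(x)X$;

(ii) $G+\alpha(x_2)(X-G-T/2)\ge\alpha(x)X$ for all $G\ge X/N$.

*Proof.* If $X\le0$, then (i) holds because $\alpha(x_1)\le\alpha(x)\le1$. Otherwise scale so that $X=1$. Write $u_2=u(x_2)$, $t_2=t(x_2)$ and $c=t_2/N$. Note that
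$$x-x_2=\frac{1-x_2/2}N,\qquad0\le x_2-x_1\le\frac1{2N}.$$

Suppose $T\le c$. By (4) and concavity, the left side of (ii) is at least
$$\alpha(x_2)+\frac{u_2-(1-u_2)t_2/2}N=\alpha(x_2)+\alpha'(x_2)(x-x_2)\ge\alpha(x).$$

Suppose $T>c$. Since $t$ is decreasing, $|t'|\le1$ and $t_2\ge1/2$,
$$\ln\frac{u(x_1)}{u(x)}=\int_{x_1}^xt\le c+\frac1{8N^2}\le c+\frac{c^2}2.$$
Hence $u(x)/u(x_1)\ge e^{-c-c^2/2}\ge1-c\ge1-T$. This is (i). ∎

*Proof of Proposition 6.* Define
$$X_i=1-\sum_{j\le i}\mathbb Eg_j-\frac12\sum_{j\le i,\ j\text{ open}}\mathbb E\tau_j,\qquad N_i=\kappa-\frac12\,\#\{j\le i:j\text{ open}\},$$
$$\Psi_i=\sum_{j\le i}\mathbb Eg_j+\alpha\Big(\frac{\kappa-i}{N_i}\Big)X_i.$$
Suppose the first $i-1$ types have been chosen. By (3) and Lemma 7,
$$\mathbb Ew_i(\pi_i)\ge X_{i-1}/N_{i-1}.$$
Apply Lemma 8 with $m=m_i$, $N=N_{i-1}\ge m_i$, $X=X_{i-1}$ and $T=\mathbb E\tau_i$.

If (i) holds, make step $i$ blind, so that $\mathbb Eg_i=T$. Otherwise make it open, so that $G=\mathbb Eg_i\ge X/N$ and (ii) applies. In either case $\Psi_i\ge\Psi_{i-1}$. Therefore
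$$\mathbb E\sum_ig_i=\Psi_\kappa\ge\Psi_0=\alpha(1)=1-2^{-4/3}.\qquad∎$$

## 7. Matching the greedy bound up to o(1/k)

**Proposition 9.** Make step $i$ blind exactly when $\tau_i\ge1/\kappa$. Then
$$\mathbb E\sum_ig_i\ge1-(1-1/\kappa)^\kappa-O(\kappa^{-7/6}).$$

The errors in Lemma 4 are small unless elements are often kept. A kept element has marginal zero from then on, which creates slack in later steps. We show that this slack pays for almost all of the errors.

*Proof.* **Reduction to level sets.** Let
$$Z_i=1-\sum_{j\le i}g_j,\qquad d_i=\mathbf 1[i\text{ open}]\Big(\sum_ow_i(o)-\kappa g_i\Big).$$
In every step, $\kappa g_i\ge Z_{i-1}-d_i$. For open steps this is (3). For blind steps, $\kappa g_i\ge1\ge Z_{i-1}$. With $\gamma_i=(1-1/\kappa)^{\kappa-i}\in[1/3,1]$, it follows that
$$\mathbb EZ_\kappa\le(1-1/\kappa)^\kappa+\frac1\kappa\sum_i\gamma_i\,\mathbb Ed_i.\tag{5}$$

For a level $s\ge0$, put
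$$D_i=\{o\in O:w_i(o)>s\},\qquad d_i(s)=\mathbf 1[i\text{ open}]\big(|D_i|-\kappa\mathbf 1[g_i>s]\big).$$
Then $d_i=\int_0^\infty d_i(s)\,ds$. By (5), it suffices to prove, uniformly in $s$, that
$$\sum_i\gamma_i\,\mathbb Ed_i(s)\le\begin{cases}0,&s\ge1/\kappa,\\O(\kappa^{5/6}),&s<1/\kappa.\end{cases}\tag{6}$$

Fix $s$. Call an open step $i$ *high* if $\tau_i>s$, and *low* otherwise. Let $T_i$, $\ell_i$ and $r_i$ be the numbers of high steps, low steps and kept elements before step $i$. These numbers and the class of step $i$ are determined by $H_{i-1}$.

**High steps.** In a high step $g_i>s$, and $D_i$ contains no element kept earlier. So
$$d_i(s)\le-r_i\qquad\text{for high }i.\tag{7}$$

**Low steps.** In a low step, $g_i>s$ if and only if $\pi_i\in D_i$. Let
$$\varphi_i(o)=\mathbf 1[i\text{ low}]\,\mathbf 1[o\in D_i],\qquad A_i=\mathbb E\big[\mathbf 1[i\text{ low}]\,d_i(s)\big].$$
The elements $\pi_i,\dots,\pi_\kappa$ are exchangeable given $\mathcal F_{i-1}$. Hence
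$$A_i=\sum_{j<i}\mathbb E[\varphi_i(\pi_j)-\varphi_i(z)].$$
The event that step $j$ is blind contributes $0$, by the exchange fact. If step $j$ is low, then $\varphi_i(\pi_j)=0$ by (2). Therefore
$$A_i=\mathbb E\Big[\sum_{j<i,\ j\text{ high}}I_j\varphi_i(\pi_j)-(T_i+\ell_i)\varphi_i(z)\Big].\tag{8}$$
If $s\ge1/\kappa$, there are no high steps, so $A_i\le0$. This proves the first case of (6).

For the second case, let $\lambda_i=1+\ell_i/(2\kappa)\le2$. Checking $I_j=0$ and $I_j=1$ separately gives
$$I_j\le\lambda_i(I_j-\Delta_{ji})+\Big(2|\Delta_{ji}|-\frac{\ell_i}{2\kappa}\Big)^+.$$
Substitute this into (8), and apply Lemma 4(a) to the function $\mathbf 1[j\text{ high}]\,\lambda_i\varphi_i$. To bound the result, define
$$M=\max_i\Big|\sum_{j<i,\ j\text{ high}}(Y_j-\bar Y_j)\Big|.$$
Since $\bar Y_j\le1$ and $T_i\le\kappa$,
$$\lambda_i\sum_{j<i,\ j\text{ high}}Y_j-T_i-\ell_i\le2M-\frac{\ell_i}2.$$
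We conclude that
$$A_i\le\mathbb E\Big[\mathbf 1[i\text{ low}]\Big\{\Big(2M-\frac{\ell_i}2\Big)^++\sum_{j<i,\ j\text{ high}}\Big(2|\Delta_{ji}|-\frac{\ell_i}{2\kappa}\Big)^+\Big\}\Big].\tag{9}$$

**Summing over the low steps.** As $i$ ranges over the low steps, $\ell_i$ takes distinct nonnegative integer values. For $a\ge0$ and $c>0$,
$$\sum_{\ell\ge0}(a-c\ell)^+\le a+\frac{a^2}{2c}.\tag{10}$$
So the first terms in (9) sum to at most $2M+4M^2\le1+5M^2$. By Doob's $L^2$ inequality and Lemma 4(c), their expected sum is at most
$$1+40\,\mathbb E\sum_{j\text{ high}}p_j.$$

For the second terms, fix $j$ and condition on $\mathcal F_{j-1}$. This determines $p_j$ and whether $j$ is high. Let $\mu=\kappa^{2/3}$, and split the indices $i>j$ into two groups.

- *Indices with $m_i<\mu$.* By Lemma 4(b), their expected contribution is at most $\sum_{1\le m<\mu}4\sqrt{p_j/m}\le8\sqrt{p_j\mu}$.
- *Indices with $m_i\ge\mu$.* Let $\Delta^*$ be the maximum of $|\Delta_{ji}|$ over these indices, or $0$ if there are none. Doob's inequality and Lemma 4(b) give $\mathbb E(\Delta^*)^2\le16p_j/\mu$. By (10), their contribution is at most $2\Delta^*+4\kappa(\Delta^*)^2$. Its expectation is at most $8\sqrt{p_j/\mu}+64\kappa p_j/\mu$.

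Together the two groups contribute at most $80\kappa^{1/3}\sqrt{p_j}$.

The right side of (9) is nonnegative, and $1/3\le\gamma_i\le1$. Combining these estimates with (7) gives
$$\sum_i\gamma_i\,\mathbb Ed_i(s)\le1+\mathbb E\sum_{j\text{ high}}\Big(120\kappa^{1/3}\sqrt{p_j}-\frac{r_j}3\Big).\tag{11}$$

**Using the slack.** Let $\xi=\kappa^{-1/6}$. By the AM–GM inequality,
$$120\kappa^{1/3}\sqrt{p_j}\le\frac{r_j+\xi}3+10800\,\kappa^{2/3}\frac{p_j}{r_j+\xi}.$$
The counter $r_j$ increases by one exactly when $I_j=0$. Hence
$$\mathbb E\sum_j\frac{p_j}{r_j+\xi}=\mathbb E\sum_j\frac{1-I_j}{r_j+\xi}\le\frac1\xi+1+\ln\kappa.$$
So the right side of (11) is at most
$$1+\frac{\kappa^{5/6}}3+10800\,\kappa^{2/3}\big(\kappa^{1/6}+1+\ln\kappa\big)=O(\kappa^{5/6}).$$
This proves (6), and with it the proposition. ∎

## 8. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Recall that values were scaled so that $(1-\delta)\mathrm{OPT}=1$. Proposition 6 gives the first term of the maximum. For the second term there are two cases.

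If $\kappa>k/8$, use Proposition 9, together with $(1-1/\kappa)^\kappa\le(1-1/k)^k$.

If $\kappa\le k/8$, use the set $B$ of Section 5. At the end of the stream, every $o\in O$ has $f(o\mid B)\le v/k$. Hence
$$f(B)\ge\mathrm{OPT}-\kappa v/k\ge\tfrac34\,\mathrm{OPT}.$$
Here $k\ge8$, so $3/4\ge1-(1-1/k)^k$. ∎

*Proof of Corollary 3.* We have
$$(1-1/k)^k\le e^{-1-1/(2k)}\le\frac1e-\frac1{8k}.$$
So Theorem 2 with $\delta=k^{-2}$ gives ratio at least $1-1/e$ for all $k$ above an absolute constant $k_0$. This is part 3.

For part 2, use Theorem 1 when $k\ge30000/\varepsilon^4$, and part 3 otherwise. In the latter case, the memory and the time per element are bounded by a function of $\varepsilon$ alone.

For part 1, use Theorem 1 with $\varepsilon=0.02$ whenever it applies. For the finitely many remaining $k$, use Theorem 2 with $\delta=10^{-4}$. ∎
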